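\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,mathrsfs}
\newtheorem{theo}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lemma}{Lemma}
\theoremstyle{remark}
\newtheorem{rem}{Remark}
\def\R{\mathbb R}
\def\E{\mathbb E}
\def\var{\varepsilon}
\def\si{\sigma}
\def\om{\omega}
\def\la{\lambda}
\def\ga{\gamma}
\def\pa{\partial}
\def\cC{\mathcal C}
\def\cD{\mathcal D}
\def\cE{\mathcal E}
\def\cG{\mathcal G}
\def\cT{\mathcal T}
\def\dist{\operatorname{dist}}

\title[Sharp scaling for an absorption model]{Sharp scaling conditions for a particle model of coupled equations with absorbing collision term}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We consider, in dimension $d\ge2$, the model of Bernardin and Ricci in which $n$ light particles are absorbed by Poisson distributed obstacles of radius $\var\to0$, while the obstacles are deactivated by the light particles passing within a range $a_n^{-1}\to0$. We prove that the law of large numbers obtained by these authors holds if and only if $a_n\var\to0$ and $a_n^{d-1}/n\to0$. This follows from an error estimate which requires no relation among $n$, $\var$ and $a_n$: the empirical measures are always close to the solution of a transport--reaction system with two explicit, velocity dependent coefficients. When $a_n\var$ and $a_n^{d-1}/n$ have finite limits, we obtain a two-parameter family of limit equations. The convergence holds for almost every sequence of initial data of the light particles, and almost surely with respect to all the randomness if $\var$ is bounded by a negative power of $n$.
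\end{abstract}
\maketitle

\section{Introduction}

This paper concerns the microscopic derivation of a transport equation and a reaction equation coupled through loss terms. The underlying particle system, introduced by Bernardin and Ricci \cite{BR}, has two species. A light particle moves on a straight line until it touches an active obstacle, which absorbs it. An obstacle does not move, and it becomes inactive at a rate given by a local average of the density of the surviving light particles. The parameters are the number $n$ of light particles, the radius $\var$ of the obstacles and the range $a_n^{-1}$ of the local average.

In \cite{BR} a law of large numbers is proved under the conditions
\begin{equation}\label{old}
a_n^dn^{-\kappa}\to0,\qquad a_n^d\var^\zeta\to0,\qquad\text{for some }\kappa<\tfrac12,\quad \zeta<\tfrac12-\tfrac1{2d}.
\end{equation}
The proof adapts the iteration scheme of Nappo, Orlandi and Rost \cite{NOR} for moderately interacting Brownian particles, and gives no rate. We know of no later work which relaxes \eqref{old}. For obstacles which are not affected by the light particles, the Boltzmann--Grad limit is classical (see e.g.\ \cite{BBS}), and variants with annihilation or slowing down are treated in \cite{NWL,GRS}. A spatially homogeneous nonlinear annihilation model is studied in \cite{LNP}.

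We show that \eqref{old} can be replaced by
\begin{equation}\label{new}
a_n^{d-1}/n\to0,\qquad a_n\var\to0,
\end{equation}
and that both conditions in \eqref{new} are necessary. In the plane, for instance, \eqref{old} forces $a_n\ll n^{1/4}$ and $a_n\ll\var^{-1/8}$, whereas the true thresholds are $n$ and $\var^{-1}$. In every dimension the range may be much smaller than the typical distance $n^{-1/d}$ between light particles. We also describe what happens when \eqref{new} fails. A closed kinetic description remains valid, with an explicit error, but its coefficients are determined by the encounter of one light particle with one obstacle. A renormalization of reaction rates by a two-body problem is known for coagulating Brownian particles \cite{HR}.

The proof rests on the observation that, for each pair formed by a light particle and an obstacle, only the first attempt of one of them to destroy the other can have an effect. The dynamics is therefore encoded in a directed graph with at most one arrow per pair. Two-body effects are contained exactly in the law of this arrow, and the remaining correlations come from cycles of length at least four, which are rare for geometric reasons. Interaction graphs were used for propagation of chaos by Graham and M\'el\'eard \cite{GM}. We combine them with an exchange of independent copies, in the spirit of disagreement percolation \cite{vdB}, with Good's formula for cumulants \cite{Good}, and with the pruning of paths used in the tree-graph inequalities of Aizenman and Newman \cite{AN}.

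\section{The equations, the particle model and the main results}

We fix $d\ge2$, $T>0$ and $\mu>0$. For $z=(x,v)\in\R^{2d}$ we write $x(s)=x+vs$ and $T^sz=(x(s),v)$; the null set $\{v=0\}$ is disregarded. We denote by $B_\rho$ the closed ball of radius $\rho$ centered at $0$, and we set $S_v^-=\{\om\in S^{d-1}:\om\cdot v<0\}$. The volume of the unit ball of $\R^{d-1}$ is\footnote{In \cite{BR} the integral defining $C_d$ is written over the whole sphere, but $C_d$ is used there as the cross section of a flow tube. This is the value adopted here.}
\[
C_d=|v|^{-1}\int_{S_v^-}|v\cdot\om|\,d\om .
\]

The following assumptions are in force throughout. They are weaker than those of \cite{BR}, where $f_0$ and $q$ are Schwartz functions.
\begin{itemize}
\item $f_0$ is a probability density on $\R^{2d}$, of class $C^1$ in $x$, and $f_0+|\nabla_xf_0|\le(1+|x|)^{-d-1}g(v)$ for a bounded radial function $g$ which decays faster than any power.
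\item $q$ is continuous and radial on $\R^d$, $0\le q(r)\le K(1+|r|)^{-d-2}$, and $\Theta=\int q>0$.
\end{itemize}
The letter $K$ denotes positive constants depending only on $d,T,\mu,f_0,q$, and on its subscript if it has one.

Given measurable functions $0\le\alpha(v)\le C_d$ and $0\le\beta(v)\le\Theta$, we consider the system
\begin{equation}\label{pde}
\left\{
\begin{aligned}
&\pa_tf+v\cdot\nabla_xf=-|v|\,\alpha(v)\,\si f,&\qquad&f(0)=f_0,\\
&\pa_t\si=-\si\int\beta(v)f\,dv,&&\si(0)=\mu .
\end{aligned}\right.
\end{equation}
It has a unique non-negative mild solution (Lemma \ref{wp} in the Appendix). The system derived in \cite{BR} corresponds to $\alpha=C_d$, $\beta=\Theta$.

\subsection{The particle system: initial data and dynamics}

Let $n\ge1$, $0<\var\le1$, $a\ge1$ and $q_a(r)=a^dq(ar)$. The sequence $Z_\infty=(z_i)_{i\ge1}$ has law $\mathscr P=(f_0\,dz)^{\otimes\mathbb N}$, and $\mathbf z_n=(z_1,\dots,z_n)$ are the initial data of the light particles. The centers $c$ of the obstacles form an independent Poisson process on $\R^d$ with intensity $\mu_\var=\mu\var^{1-d}$, and carry independent standard exponential variables $\tau_c$. The life functions are defined by
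\begin{align*}
\xi_i(t)&=I\{\text{there are no }s\in[0,t)\text{ and }c\text{ with }|x_i(s)-c|\le\var,\ \eta_c(s)=1\},\\
\eta_c(t)&=I\Big\{\frac1n\sum_{i=1}^n\int_0^tq_a(x_i(s)-c)\,\xi_i(s)\,ds<\tau_c\Big\},
\end{align*}
and the empirical measures are
\[
\mu_n(t)=\frac1n\sum_{i=1}^n\xi_i(t)\,\delta_{T^tz_i},\qquad \si_n(t)=\var^{d-1}\sum_c\eta_c(t)\,\delta_c .
\]
In \cite{BR} the obstacles are restricted to sets $\Lambda_n\uparrow\R^d$ containing all the flow tubes. The other obstacles act on nothing, so this makes no difference for compactly supported test functions and large $n$.

\subsection{Scaling laws: heuristics}

Two dimensionless quantities govern the model:
\[
\la=a\var,\qquad\ga=a^{d-1}/n .
\]
A single light particle crossing the range of an obstacle exposes it to a risk of order $\ga$. If $\ga$ is not small, the probability of deactivation is no longer proportional to this risk, and the particle may destroy the obstacle before reaching it. Moreover, an active obstacle casts a shadow, from which it receives no risk. The shadow covers a fraction of order $\min(1,\la^{d-1})$ of its range. We therefore expect the size of the two effects to be
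\[
\cD=\min(1,\la^{d-1}+\ga).
\]

\subsection{The effective system}

For $\la,\ga\ge0$ let
\[
L(r,v)=\int_0^\infty q(r-vs)\,ds,\qquad\Sigma_\la(v)=\{r:\ |r-vs|\le\la\text{ for some }s\ge0\},
\]
so that $\Sigma_\la(v)$ is the shadow of $B_\la$, and define
\begin{equation}\label{coef}
\begin{aligned}
\alpha_{\la,\ga}(v)&=\frac1{|v|}\int_{S_v^-}|v\cdot\om|\,e^{-\ga L(\la\om,v)}\,d\om,\\
\beta_{\la,\ga}(v)&=\int_{\R^d\setminus\Sigma_\la(v)}q(r)\,e^{-\ga L(r,v)}\,dr .
\end{aligned}
\end{equation}
Let $(f^{\la,\ga},\si^{\la,\ga})$ be the corresponding solution of \eqref{pde}. Since $\alpha_{0,0}=C_d$ and $\beta_{0,0}=\Theta$, the limit found in \cite{BR} is $(f^{0,0},\si^{0,0})$.

For $t\in[0,T]$ and test functions $\phi$ on $\R^{2d}$, $\psi$ on $\R^d$, we put
\[
F=\langle\mu_n(t),\phi\rangle+\langle\si_n(t),\psi\rangle,\qquad
F^{\la,\ga}=\langle f^{\la,\ga}(t),\phi\rangle+\langle\si^{\la,\ga}(t),\psi\rangle .
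\]
We call $(\phi,\psi)$ \emph{admissible} if both are measurable, $|\phi|\le1$, $|\psi|\le1$ and $\|\psi\|_{L^1}\le1$. The errors are expressed through
\[
m_*=\max(n^{-1},\var^{d-1}),\qquad h=\var+a^{-1}+n^{-\frac1{d-1}},
\]
and $\bar h=h$ for $d\ge3$, $\bar h=h\log(2+1/h)$ for $d=2$.

\begin{theo}\label{T1}
For all $n,\var,a$, all $t\in[0,T]$, all admissible $(\phi,\psi)$ and all integers $p\ge2$,
\begin{equation}\label{main}
\big(\E|F-F^{\la,\ga}|^p\big)^{1/p}\le K_p\big(n^{-1/2}+\var^{(d-1)/2}+\bar h\big).
\end{equation}
Let now $\var=\var_n\to0$ and $a=a_n\to\infty$ be arbitrary, and $\la_n=a_n\var_n$, $\ga_n=a_n^{d-1}/n$.
\begin{itemize}
\item[(a)] For $\mathscr P$-almost every $Z_\infty$ we have, for all $t\in[0,T]$, $\phi\in C_b(\R^{2d})$ and $\psi\in C_c(\R^d)$,
\[
\E\big[\,|F-F^{\la_n,\ga_n}|\ \big|\ Z_\infty\big]\to0 .
\]
\item[(b)] If $\sum_n\var_n^k<\infty$ for some $k$, then $F-F^{\la_n,\ga_n}\to0$ almost surely for each $t$ and each admissible $(\phi,\psi)$, however the systems with different $n$ are coupled.
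\end{itemize}
\end{theo}

We say that the particle system \emph{converges to} $(f,\si)$ if, for $\mathscr P$-almost every $Z_\infty$ and every $t\in[0,T]$, $\mu_n(t)\to f(t)$ weakly and $\si_n(t)\to\si(t)$ vaguely, in probability with respect to the obstacles and the variables $\tau_c$. This is the notion of convergence used in \cite{BR}.

\begin{theo}\label{T2}
Let $\var_n\to0$ and $a_n\to\infty$. The particle system converges to $(f^{0,0},\si^{0,0})$ if and only if \eqref{new} holds. Moreover, in the setting of \eqref{main},
\begin{equation}\label{upper}
\big(\E|F-F^{0,0}|^p\big)^{1/p}\le K_p\big(n^{-1/2}+\var^{(d-1)/2}+\bar h+\cD\big),
\end{equation}
and there are $\psi\in C_c(\R^d)$ and $t_0>0$, independent of $n,\var,a$, such that
\begin{equation}\label{lower}
\E\langle\si_n(t)-\si^{0,0}(t),\psi\rangle\ge K^{-1}t\,\cD-K\bar h,\qquad 0\le t\le t_0 .
\end{equation}
\end{theo}

\begin{theo}\label{T3}
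Let $\var_n\to0$, $a_n\to\infty$ and $(\la_n,\ga_n)\to(\la_*,\ga_*)\in[0,\infty]^2$.
\begin{itemize}
\item[(a)] If $\la_*,\ga_*<\infty$, the particle system converges to $(f^{\la_*,\ga_*},\si^{\la_*,\ga_*})$.
\item[(b)] If $\la_*=\infty$ and $\ga_*<\infty$, it converges to $(f_0(x-vt,v)e^{-C_d\mu|v|t},\,\mu)$.
\item[(c)] If $\la_*<\infty$, $\ga_*=\infty$, and $q$ is not supported in $B_{\la_*}$, it converges to $(f_0(x-vt,v),\,\mu)$.
\end{itemize}
\end{theo}

In case (c) the light particles destroy the obstacles on their way before touching them. They travel freely through a medium whose macroscopic density does not change. All the remaining cases are covered by Theorem \ref{T1}.

\begin{rem}
At $t=0$ the variance of $F$ is $n^{-1}\operatorname{Var}_{f_0}\phi+\mu\var^{d-1}\|\psi\|_{L^2}^2$. Hence the first two terms in \eqref{main} cannot be improved, and by \eqref{lower} neither can the term $\cD$ in \eqref{upper} when it dominates $\bar h$. We do not claim that $\bar h$ is optimal.
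\end{rem}

\section{Definition of the auxiliary graphs and proof of the main theorems}

\subsection{The graph of first encounters}

The \emph{vertices}, denoted by $y$, are the light particles and the obstacles. We identify them with their coordinates $z$ or $c$. For each pair $(z,c)$ let
\[
H=\inf\{s\ge0:|x(s)-c|\le\var\},
\]
and let $S$ be the first point of a Poisson process on $\R_+$ with intensity $n^{-1}q_a(x(s)-c)\,ds$. Given the vertices, these processes are independent. If $\min(H,S)<T$, we draw one \emph{arrow} with time $\min(H,S)$: it is $c\to z$ if $H\le S$, and $z\to c$ otherwise. We call $\cG$ the resulting graph. It has finitely many arrows almost surely, since their expected number given $\mathbf z_n$ is finite. We can thus define $X_y(t)\in\{0,1\}$ recursively by
\begin{equation}\label{life}
X_y(t)=0\iff\text{there is an arrow }y'\to y\text{ with time }s<t\text{ and }X_{y'}(s)=1 .
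\end{equation}

\begin{lemma}\label{repr}
Given the vertices, for each $t\in[0,T]$ the family $(X_y(t))_y$ has the same law as the family of the life functions $\xi_i(t),\eta_c(t)$.
\end{lemma}

\begin{proof}
By lack of memory of the $\tau_c$, an active obstacle $c$ is deactivated at rate $n^{-1}\sum_iq_a(x_i(t)-c)\xi_i(t)$. The same Markov process is obtained by deactivating $c$ at the first point of the Poisson process of a pair $(z_i,c)$ at which $z_i$ is active. After the time $\min(H,S)$ at least one member of the pair is inactive, so later events of this pair have no effect. What remains is \eqref{life}. The value at a jump time is irrelevant, since an obstacle almost surely does not jump at a prescribed time.
\end{proof}

From now on we work with $X$. Setting $m(z)=1/n$, $m(c)=\var^{d-1}$, $\varphi(z)=\phi(T^tz)$ and $\varphi(c)=\psi(c)$, we have
\[
F=\sum_ym(y)\varphi(y)X_y(t).
\]
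A \emph{path} of length $\ell\ge0$ is a sequence of distinct vertices $y_0\to\dots\to y_\ell$ joined by arrows with strictly increasing times. The \emph{cluster} $\cC(y)$ is the set of the starting points of the paths which end at $y$; it contains $y$. The recursion \eqref{life} only follows arrows with decreasing times. Erasing loops, we get the following locality property:
\begin{equation}\label{loc}
\begin{gathered}
\text{the value of $X_y(t)$ in the subgraph induced by a set $A\ni y$}\\
\text{depends on $A$ only through $A\cap\cC(y)$.}
\end{gathered}
\end{equation}

\subsection{Colored copies}\label{colors}

For $p\ge2$, let $\cG_p$ be the graph built on $pn$ independent light particles, arranged in $n$ \emph{families} of $p$ members, and on Poisson obstacles of intensity $p\mu_\var$. The law of the arrow of a pair is unchanged. A \emph{cell} is either a family or a single obstacle. Independently of $\cG_p$, each cell receives an independent uniform \emph{shift} in $\mathbb Z/p\mathbb Z$. The \emph{color} of an obstacle is its shift, and the color of the $k$-th member of a family is $k$ plus the shift. The $p$ color classes induce $p$ independent copies of $\cG$.

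Two vertices are \emph{linked} if their clusters in $\cG_p$ meet a common cell. This relation does not depend on the shifts. Adding $1$ to the shifts of a set of cells determined by $\cG_p$ preserves the conditional law of the shifts.

\subsection{Proof of the main theorems}

We use three propositions, whose proofs are given in Sections \ref{corr} and \ref{final}, and the two lemmas of the Appendix. In the propositions $t\in[0,T]$, $(\phi,\psi)$ is admissible, and $p\ge2$ is an integer.

\begin{prop}\label{Pcum}
The cumulant of order $p$ of $F$ satisfies $|\kappa_p(F)|\le K_pm_*^{p-1}$.
\end{prop}

\begin{prop}\label{Pque}
The variable $G=\E[\,|F-F^{\la,\ga}|\mid\mathbf z_n]$ satisfies $\E|G-\E G|^p\le K_pn^{-p/2}$.
\end{prop}

\begin{prop}\label{Pmean}
$|\E F-F^{\la,\ga}|\le K\bar h$.
\end{prop}

\begin{proof}[Proof of Theorem \ref{T1}]
For even $p$, the moment $\E(F-\E F)^p$ is a sum of products of cumulants over the partitions of $\{1,\dots,p\}$ without singletons. These have at most $p/2$ blocks, so Proposition \ref{Pcum} gives $\E(F-\E F)^p\le K_pm_*^{p/2}$. Together with Proposition \ref{Pmean}, this proves \eqref{main}. Taking $p$ large and using the Borel--Cantelli lemma, we get (b).

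For fixed $t,\phi,\psi$, the convergence in (a) follows from \eqref{main}, Proposition \ref{Pque} with $p=4$, and the Borel--Cantelli lemma. It remains to find a common null set. Write $\phi=\chi\circ T^{-t}$. Choose countable families of non-negative, continuous, compactly supported functions $\chi$ and $\psi$ whose spans are dense in $L^1(f_0\,dz)$ and $L^1(\R^d)$. Outside a null set, $\mu_n(0)\to f_0$ weakly, and the convergence holds for these functions at all times in $T\mathbb Q\cap[0,T]$. For such functions $F$ is non-increasing in $t$, and $F^{\la_n,\ga_n}$ is Lipschitz in $t$ uniformly in $n$. Hence the convergence holds for all $t$. Finally, replacing $(\chi,\psi)$ by $(\chi',\psi')$ changes $G$ by at most
\[
\langle\mu_n(0)+f_0,|\chi-\chi'|\rangle+2\mu\|\psi-\psi'\|_{L^1},
\]
and we conclude by density.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}]
Write $(f,\si)=(f^{0,0},\si^{0,0})$ and $(f',\si')=(f^{\la,\ga},\si^{\la,\ga})$. By Lemmas \ref{wp} and \ref{lcoef},
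\begin{equation}\label{dist}
\|f'(t)-f(t)\|_{L^1}+\|\si'(t)-\si(t)\|_{L^1}\le Kt\,\cD .
\end{equation}
With Theorem \ref{T1}, this gives \eqref{upper} and the sufficiency of \eqref{new}.

We have $\si=\mu e^{-A}$ and $\si'=\mu e^{-A'}$, where $0\le A,A'\le K$ and $A-A'=A_1+A_2$ with
\[
A_1=\int_0^t\!\!\int(\Theta-\beta_{\la,\ga})f'\,dv\,ds\ge0,\qquad A_2=\Theta\int_0^t\!\!\int(f-f')\,dv\,ds .
\]
Thus $\si'-\si\ge\mu e^{-K}A_1-\mu|A_2|$, and $\|A_2\|_{L^1}\le Kt^2\cD$ by \eqref{dist}. Fix $\psi\ge0$ in $C_c(\R^d)$, with $(0,\psi)$ admissible and $\int\psi(x)f_0(z)\,dz>0$. By the lower bound in Lemma \ref{lcoef}, for small $t$,
\[
\int\psi A_1\,dx\ge\frac{\cD}K\int_0^t\!\!\int\psi(x(s))f_0(z)\frac{e^{-C_d\mu T|v|}}{1+|v|}\,dz\,ds\ge\frac{t\cD}{K}.
\]
Hence there is $t_0>0$ such that
\begin{equation}\label{gap}
\langle\si'(t)-\si(t),\psi\rangle\ge K^{-1}t\,\cD,\qquad t\le t_0,
\end{equation}
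and Proposition \ref{Pmean} gives \eqref{lower}. If the particle system converges to $(f,\si)$, then by Theorem \ref{T1} the left-hand side of \eqref{gap} tends to $0$. So $\cD\to0$, which is \eqref{new}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T3}]
By Lemma \ref{lcoef}, the coefficients \eqref{coef} converge pointwise to $(\alpha_{\la_*,\ga_*},\beta_{\la_*,\ga_*})$, $(C_d,0)$ and $(0,0)$ in the three cases. By \eqref{stab} and dominated convergence, the $L^1$ distance between the corresponding solutions tends to $0$. Now apply Theorem \ref{T1}(a).
\end{proof}

\section{Correlations and fluctuations in the particle system}\label{corr}

\subsection{Preliminary bounds}

Let $\pi(y\to y';ds)$ be the probability that the pair carries the arrow $y\to y'$ with time in $ds$, and let $\pi(y\to y')$ be its total mass. For $0\le s\le\infty$ set
\begin{gather*}
R_s(r,v)=\frac1n\int_0^sq_a(r-vs')\,ds',\\
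\Psi_s(r,v)=e^{-R_s(r,v)}\,I\{|r-vs'|>\var\text{ for all }0\le s'\le s\}.
\end{gather*}
The kernels $\pi$ depend only on $v$ and $x-c$. Integrating over $x-c$, and using the relative position $r=x(s)-c$ at the time of the arrow as a new variable, we get for $0<s<T$
\begin{align}
d(x-c)\,\pi(c\to z;ds)&=\var^{d-1}|v\cdot\om|\,e^{-R_s(\var\om,v)}\,d\om\,ds,\label{abs}\\
d(x-c)\,\pi(z\to c;ds)&=n^{-1}q_a(r)\,\Psi_s(r,v)\,dr\,ds,\label{kill}
\end{align}
where $r=\var\om$, $\om\in S^-_v$, in \eqref{abs}. The first measure has in addition the mass $|B_1|\var^d$ at $s=0$, due to initial overlaps. Since $a^{-1}\le h$ and $n^{-1}\le h^{d-1}$, we also have
\begin{equation}\label{tail}
n^{-1}q_a(r)\le Kn^{-1}a^{-2}|r|^{-d-2}\le Kh^{d+1}|r|^{-d-2}.
\end{equation}

Let $\Lambda$ be the measure equal to $nf_0\,dz$ on light particles and to $\mu_\var dc$ on obstacles. We use repeatedly the following \emph{counting rule}. Consider a graph with at most $pn$ independent light particles, Poisson obstacles of intensity at most $p\mu_\var$, and possibly some deterministic extra vertices. The expectation of a non-negative sum over tuples of distinct random vertices is at most the integral with respect to $p\Lambda$ in each variable. For the obstacles this is the multivariate Mecke formula \cite[Theorem 4.4]{LP}, and for the light particles it follows by counting labels. Arrows required on distinct pairs contribute the product of their kernels. A light particle required to be in the family of another vertex of the tuple has at most $p$ possible labels, so for it $p\Lambda$ is replaced by $pf_0\,dz=p\Lambda/n$.

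Define the weights
\[
N(z)=1+|v|,\qquad W(z)=1+|v|+|v|^{-1},\qquad N(c)=W(c)=1 .
\]
Since $d\ge2$, we have $\int gN^jW\,dv<\infty$ for all $j$. The probability that given vertices form a path is
\[
\Pi(y_0,\dots,y_\ell)=\int_{s_1<\dots<s_\ell}\prod_{i=1}^\ell\pi(y_{i-1}\to y_i;ds_i).
\]

\begin{lemma}\label{paths}
For $j\ge0$ and $\ell\ge1$,
\begin{align}
\int\Pi(y_0,\dots,y_\ell)\,W(y_0)\prod_{i=0}^{\ell-1}N(y_i)^j\Lambda(dy_i)&\le\frac{K_j^\ell}{\ell!}\,N(y_\ell),\label{back}\\
\int\Pi(y_0,\dots,y_\ell)\,m(y_\ell)\prod_{i=1}^{\ell}N(y_i)^j\Lambda(dy_i)&\le\frac{K_j^\ell}{\ell!}\,m(y_0).\label{forw}
\end{align}
\end{lemma}

\begin{proof}
Let $\nu=\delta_0+ds$ on $[0,T)$. We claim that
\begin{align*}
\int\Lambda(dy')N(y')^jW(y')\,\pi(y'\to y;ds)&\le K_jN(y)\,\nu(ds),\\
\int\Lambda(dy')N(y')^jm(y')\,\pi(y\to y';ds)&\le K_jm(y)\,\nu(ds).
\end{align*}
Indeed, use \eqref{abs}, \eqref{kill} and $f_0\le g$. The first integral is at most $\mu(|B_1|\var\delta_0+C_d|v|\,ds)$ if $y=z$, and at most $\Theta(\int gN^jW\,dv)\,ds$ if $y=c$. The second is at most $\mu\Theta n^{-1}ds$ if $y=z$, and at most $K\var^{d-1}(\int gN^{j+1}dv)\,\nu$ if $y=c$.

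For \eqref{back}, integrate over $y_0,y_1,\dots$ in this order, using $N\le W$. For \eqref{forw}, integrate over $y_\ell,y_{\ell-1},\dots$. In both cases the ordered times contribute $\nu^{\otimes\ell}(s_1<\dots<s_\ell)\le(1+T)^\ell/\ell!$.
\end{proof}

\subsection{Estimates on crossing trajectories}

Let $\chi(y,\hat y)=\pi(y\to\hat y)+\pi(\hat y\to y)$. The next lemma shows that closing a cycle costs a factor $\bar h$.

\begin{lemma}\label{close}
If $y''$ and $\hat y$ belong to different species, then
\[
\iint\chi(y,\hat y)\,\pi(y\to y')\,\pi(y'\to y'')\,\Lambda(dy)\Lambda(dy')\le K\bar h\,W(y'')W(\hat y).
\]
\end{lemma}

\begin{proof}
Let $D$ be the distance from $c$ to the line $x+\R v$. If $D>h$ there is no contact, and integrating \eqref{tail} along the line gives $\chi(z,c)\le K|v|^{-1}(h/D)^{d+1}$. So in all cases
\begin{equation}\label{chi}
\chi(z,c)\le KW(z)\min(1,h^2/D^2).
\end{equation}
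Let $\mathcal L$ be a line with direction $v$, and let $v'$ form an angle $\vartheta\in(0,\pi)$ with $v$. For any $b\in\R^d$, projecting on $v^\perp$ gives $\dist(b+v's,\mathcal L)\ge|v'|\sin\vartheta\,|s-s_*|$ for some $s_*$. Therefore
\begin{equation}\label{cross}
\int_0^T|v'|\min\Big(1,\frac{h^2}{\dist(b+v's,\mathcal L)^2}\Big)ds\le\Xi(v,v'):=\min\Big(T|v'|,\frac{4h}{\sin\vartheta}\Big).
\end{equation}
The angular measure is proportional to $\sin^{d-2}\vartheta\,d\vartheta$. Hence the average of $\Xi$ over the direction of either $v$ or $v'$ is at most $Kh$ for $d\ge3$, and at most $Kh\log(2+T|v'|/h)$ for $d=2$. In both cases it is at most $K(1+|v'|)\bar h$.

Suppose first that $y=c$, $y'=z'$, $y''=c''$ and $\hat y=\hat z$. By \eqref{abs}, $c=x'(s)-\var\om$, apart from the initial overlap. So \eqref{chi} and \eqref{cross} bound the integral over $c$ by $K\var+KW(\hat z)\,\Xi(\hat v,v')$. By \eqref{kill}, the integration over $z'$ is bounded by an integration against $\Theta Tg(v')\,dv'$. Since $g$ is radial, the result is at most $K\bar hW(\hat z)$.

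Suppose now that $y=z$, $y'=c'$, $y''=z''$ and $\hat y=\hat c$. By \eqref{kill}, the line of $z$ passes through $c'+r$. By \eqref{chi}, the integral over $z$ is at most
\[
K\iint q_a(r)\,g(v)\,W(z)\min\Big(1,\frac{h^2}{\dist(c',\,\hat c-r+\R v)^2}\Big)dr\,dv,
\]
where $W(z)$ depends only on $|v|$. For fixed $r$ and $v$, integrate over $c'=x''(s)-\var\om$ using \eqref{abs} and \eqref{cross}. We obtain at most
\[
K\var+K\int g(v)W(z)\,\Xi(v,v'')\,dv\le K\bar hN(z'').\qedhere
\]
\end{proof}

\subsection{Decorrelation of a light particle and an obstacle}

For deterministic $z$ and $c$ we define three quantities. In each case the graph contains Poisson obstacles of intensity $\mu_\var$, in addition to the vertices listed.
\begin{itemize}
\item $u(s,z)=\E X_z(s)$, with the vertex $z$ and $n-1$ random light particles.
\item $w(s,c)=\E X_c(s)$, with the vertex $c$ and $n$ random light particles.
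\item $J(s,z,c)=\E[X_z(s)X_c(s)]$, with the vertices $z,c$ and $n-1$ random light particles, and with no arrow between $z$ and $c$.
\end{itemize}

\begin{lemma}\label{decor}
For all $z,c$ and $s\le T$, the difference $\cE(s,z,c)=J(s,z,c)-u(s,z)w(s,c)$ satisfies $|\cE|\le K\bar hW(z)$.
\end{lemma}

\begin{proof}
Let $w'$ be defined like $w$, with $n-1$ light particles. By \eqref{back}, the expected number of light particles in $\cC(c)$ is at most $K$. By exchangeability and \eqref{loc}, $|w-w'|\le K/n\le K\bar h$.

Take the graph $\cG_2$ with $n-1$ families, and add $z$ and $c$ as uncolored vertices, each forming a cell, with no arrow between them. Let $U$ be the value of $X_z(s)$ in the subgraph induced by $z$ and the color class $0$. For $k=0,1$, let $V_k$ be the value of $X_c(s)$ in the subgraph induced by $c$ and the color class $k$. Then $U$ and $V_1$ are independent, and $\E[UV_1]=uw'$.

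Let $\mathcal A$ be the event that $z$ and $c$ are not linked. On $\mathcal A$, by \eqref{loc}, the product $X_z(s)X_c(s)$ computed with $z$, $c$ and the class $0$ equals $UV_0$. Also on $\mathcal A$, adding $1$ to the shifts of the cells which meet $\cC(c)$ exchanges $V_0$ and $V_1$ and leaves $U$ unchanged. Thus $\E[UV_0;\mathcal A]=\E[UV_1;\mathcal A]$, and
\[
|J-uw'|\le P(\mathcal A^c).
\]

If $\mathcal A$ fails and the two clusters are disjoint, there are disjoint paths ending at $z$ and $c$ which start from the two members of a family. By the counting rule and \eqref{back}, this has probability at most $KN(z)/n$.

If the clusters intersect, choose two paths from a common vertex $y_*$ to $z$ and to $c$, of minimal total length. They share only $y_*$. Their total length is odd because the graph is bipartite, and it is at least $3$ because $z$ and $c$ are not joined. If both paths are nontrivial, remove $y_*$ from the shorter one. If one is trivial, remove $y_*$ from the other one. In either case we get two disjoint paths $\Gamma,\hat\Gamma$, one ending at $z$ and the other at $c$, such that $\Gamma$ has length at least $2$ and the starting points of $\Gamma$ and $\hat\Gamma$ are joined by an arrow.

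Let $y\to y'\to y''$ be the beginning of $\Gamma$, and let $\hat y$ be the starting point of $\hat\Gamma$. The vertices $y$ and $y'$ are random, and all the arrows involved lie on distinct pairs. In the expected number of such configurations, drop the time constraints on the first two arrows of $\Gamma$, and integrate over $y,y'$ by Lemma \ref{close}. This gives $K\bar hW(y'')W(\hat y)$. Two paths remain, possibly trivial, starting from $y''$ and $\hat y$. By \eqref{back}, summation over their lengths gives at most $K\bar hW(z)W(c)=K\bar hW(z)$.
\end{proof}

\subsection{Cumulants of the empirical measures}

\begin{proof}[Proof of Proposition \ref{Pcum}]
Let $\theta=e^{2\pi i/p}$, and let $F_k$ be the value of $F$ in the color class $k$ of $\cG_p$. These variables are independent and have moments of all orders. The formal cumulant of order $j$ of $Y=\sum_k\theta^kF_k$ is $\kappa_j(F)\sum_k\theta^{jk}$, which vanishes for $1\le j<p$. Hence $\E Y^p=p\,\kappa_p(F)$, which is Good's formula \cite{Good}.

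Write $Y=\sum_ym(y)\varphi(y)U_y$. Here $U_y=\theta^kX_y(t)$, where $k$ is the color of $y$ and $X_y(t)$ is computed in the class of $y$. By \eqref{loc}, $U_y$ depends only on the shifts of the cells meeting $\cC(y)$. It is multiplied by $\theta$ if $1$ is added to all of them.

Suppose that a tuple $(y_1,\dots,y_p)$ splits into two nonempty groups with no link between them, the first one of size $j$. Adding $1$ to the shifts of the cells which meet the clusters of the first group multiplies $\prod_iU_{y_i}$ by $\theta^j\ne1$. So the conditional expectation of this product given $\cG_p$ vanishes. Any other tuple can be reordered so that each $y_k$, $k\ge2$, is linked to an earlier vertex. Therefore
\begin{equation}\label{conn}
|\kappa_p(F)|\le p!\,\E\sum{}'\prod_{k=1}^pm(y_k)|\varphi(y_k)|,
\end{equation}
where $\sum'$ runs over the tuples with this last property.

To each such tuple we associate sets $\cT_1=\{y_1\}$ and $\cT_k=\cT_{k-1}\cup\Gamma_k\cup\Gamma_k'$, where $\Gamma_k,\Gamma_k'$ are paths, possibly trivial, with the following properties.
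\begin{itemize}
\item $\Gamma_k$ starts at a vertex $o_k$, and its endpoint is its only vertex in $\cT_{k-1}$.
\item $\Gamma_k'$ ends at $y_k$. Either it starts at $o_k$ and has no other vertex in $\cT_{k-1}\cup\Gamma_k$, or it starts at another member of the family of $o_k$ and avoids $\cT_{k-1}\cup\Gamma_k$.
\end{itemize}
To construct them, take paths $\Gamma$ and $\Gamma'$ which start in the same cell and end at some $y_j$, $j<k$, and at $y_k$. Stop $\Gamma$ at its first vertex in $\cT_{k-1}$. If $\Gamma'$ avoids $\cT_{k-1}\cup\Gamma$, keep both paths. Otherwise let $o_k$ be the last vertex of $\Gamma'$ in $\cT_{k-1}\cup\Gamma$, and let $\Gamma_k'$ be the part of $\Gamma'$ from $o_k$ on. Let $\Gamma_k$ be the part of $\Gamma$ from $o_k$ on if $o_k\in\Gamma$, and the trivial path at $o_k$ if not.

The arrows of these paths form a forest, so the counting rule applies. Fix the lengths $\ell_k,\ell_k'$, the alternative in the second property, and the place of the endpoint of each $\Gamma_k$ in $\cT_{k-1}$. Use $|\varphi(y_k)|\le1$ for $k\ge2$, and integrate over the new vertices of step $k$, for $k=p,\dots,2$ in this order.

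By \eqref{forw}, the path $\Gamma_k'$ with the factor $m(y_k)$ contributes at most $m_*K_p^{\ell_k'}/\ell_k'!$. If it starts at another member of the family of $o_k$, this vertex contributes at most $p\int N^pf_0\,dz\le K_p$. By \eqref{back}, the path $\Gamma_k$ contributes $K_p^{\ell_k}/\ell_k!$ and leaves at most one factor $N$ at its endpoint. No vertex collects more than $p$ such factors, so Lemma \ref{paths} can be used with $j=p$ at each step. The last integration gives $p\int m|\varphi|N^p\,d\Lambda\le K_p$.

The endpoint of each $\Gamma_k$ has at most $p+\sum_i(\ell_i+\ell_i')$ possible places. The sum over all lengths therefore converges, and \eqref{conn} is at most $K_pm_*^{p-1}$.
\end{proof}

\begin{rem}
By the method of moments, Proposition \ref{Pcum} shows that $(F-\E F)/\sqrt{\operatorname{Var}F}$ is asymptotically standard Gaussian along any sequence with $m_*\to0$ and $\liminf m_*^{-1}\operatorname{Var}F>0$. We do not identify the limiting covariance here.
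\end{rem}

\subsection{Conditioning on the light particles}

\begin{proof}[Proof of Proposition \ref{Pque}]
Consider the graph built on $2n$ independent light particles $\hat Z=(z_{j,0},z_{j,1})_{j\le n}$ and on obstacles of intensity $\mu_\var$. For each light particle $i$ put
\[
M_i=\sum_ym(y)\,I\{i\in\cC(y)\},\qquad Q_i=\E[M_i\mid\hat Z].
\]
For $e\in\{0,1\}^n$ let $Z^e=(z_{j,e_j})_{j\le n}$. By \eqref{loc}, changing $e_j$ changes the value of $F$ in the subgraph induced by $Z^e$ and the obstacles by at most $M_{j,0}+M_{j,1}$. So it changes $G(Z^e)$ by at most $Q_{j,0}+Q_{j,1}$.

Let $e$ be uniform and independent of $\hat Z$. Given $\hat Z$, the variable $\Delta=G(Z^e)-G(Z^{1-e})$ is centered, and changing $e_j$ changes it by at most $b_j=2(Q_{j,0}+Q_{j,1})$. The bounded differences inequality \cite{McD} gives $P(|\Delta|>s\mid\hat Z)\le2\exp(-2s^2/\sum_jb_j^2)$. Since $Z^e$ and $Z^{1-e}$ are independent copies of $\mathbf z_n$, Jensen's inequality and exchangeability yield
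\[
\E|G-\E G|^p\le\E|\Delta|^p\le K_p\,\E\Big(\sum_iQ_i^2\Big)^{p/2}\le K_pn^{p/2}\,\E Q_i^p .
\]

It remains to show that $\E Q_i^p\le K_pn^{-p}$. Given $\hat Z$, take $p$ independent configurations of obstacles with their arrows, and let $M_i^{(k)}$ be the value of $M_i$ in the $k$-th one. Then $\E Q_i^p=\E\prod_kM_i^{(k)}$. The product is the sum of $\prod_km(y_k)$ over the tuples $(y_1,\dots,y_p)$ such that there is a path from $i$ to $y_k$ in the $k$-th configuration.

Set $\cT_0=\{i\}$. Successively, let $\Gamma_k$ be the part of the $k$-th path from its last vertex in $\cT_{k-1}$ on, and set $\cT_k=\cT_{k-1}\cup\Gamma_k$. The starting point of $\Gamma_k$ is a light particle, because $\cT_{k-1}$ contains no obstacle of the $k$-th configuration. Its weight $m$ is thus $1/n$. We apply the counting rule and \eqref{forw} to $\Gamma_p,\dots,\Gamma_1$ in this order, and obtain
\[
\E Q_i^p\le\sum_{\ell_1,\dots,\ell_p\ge0}(1+\ell_1+\dots+\ell_p)^p\prod_{k=1}^p\frac{K_p^{\ell_k}}{n\,\ell_k!}\le K_pn^{-p}.\qedhere
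\]
\end{proof}

\section{Final proposition: comparison of the mean values with the effective system}\label{final}

The coefficients \eqref{coef} describe a light particle coming from infinity. Indeed, a change of scale gives $R_\infty(r,v)=\ga L(ar,v)$, whence
\begin{equation}\label{coef2}
|v|\alpha_{\la,\ga}(v)=\int_{S_v^-}|v\cdot\om|e^{-R_\infty(\var\om,v)}d\om,\qquad\beta_{\la,\ga}(v)=\int q_a(r)\Psi_\infty(r,v)\,dr .
\end{equation}
The following lemma controls the effect of starting at time $0$.

\begin{lemma}\label{layer}
Both $\int_0^\infty(e^{-R_s}-e^{-R_\infty})(r,v)\,ds$ and $\int_0^\infty(\Psi_s-\Psi_\infty)(r,v)\,ds$ are bounded by $K(|r|+h)(|v|^{-1}+|v|^{-3/2})$.
\end{lemma}

\begin{proof}
The integrands take values in $[0,1]$, which settles the interval $s\le s_0=2(|r|+h)/|v|$. For $s'\ge s>s_0$ we have $|r-vs'|\ge|v|s'/2>h\ge\var$. So the indicator functions in $\Psi_s$ and $\Psi_\infty$ coincide. By \eqref{tail}, both integrands are at most
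\[
\min(1,R_\infty-R_s)\le(R_\infty-R_s)^{1/2}\le K|v|^{-1/2}\big(h/(|v|s)\big)^{3/2}.
\]
The integral of this bound over $s>s_0$ is at most $Kh|v|^{-3/2}$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{Pmean}]
Write $(f,\si)=(f^{\la,\ga},\si^{\la,\ga})$ and
\[
\bar u(t,z)=\exp\Big(-|v|\alpha_{\la,\ga}(v)\int_0^t\si(s,x(s))\,ds\Big),\qquad\bar w=\si/\mu,
\]
so that $f(t,T^tz)=f_0(z)\bar u(t,z)$. By exchangeability and the Mecke formula,
\[
\E F=\int f_0(z)u(t,z)\phi(T^tz)\,dz+\mu\int w(t,c)\psi(c)\,dc .
\]
It is therefore enough to prove that $e_1+e_2\le K\bar h$, where
\[
e_1(t)=\int f_0|u-\bar u|(t,z)\,dz,\qquad e_2(t)=\int|w-\bar w|(t,c)\,dc .
\]
These functions are bounded, since $1-w$ and $1-\bar w$ have integral at most $\Theta T$.

We have $u(0+,z)=e^{-\mu|B_1|\var}$. The arrows with positive times which point to a given vertex $y$ have almost surely distinct times. Hence $X_y(0+)-X_y(t)$ is the sum of $X_y(s)X_{y'}(s)$ over the arrows $y'\to y$ with time $s\in(0,t)$. This product does not depend on the arrow itself, because life functions at time $s$ involve only earlier arrows. Taking expectations and using \eqref{abs}, \eqref{kill}, we obtain the exact equations
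\begin{align*}
\pa_su(s,z)&=-\mu\int_{S_v^-}|v\cdot\om|\,e^{-R_s(\var\om,v)}J(s,z,c_\om)\,d\om,&c_\om&=x(s)-\var\om,\\
\pa_sw(s,c)&=-\iint q_a(r)\Psi_s(r,v)f_0(z_r)J(s,z_r,c)\,dr\,dv,&z_r&=(c+r-vs,v).
\end{align*}
On the other hand, by \eqref{coef2},
\begin{align*}
\pa_s\bar u(s,z)&=-\mu\,\bar u(s,z)\,\bar w(s,x(s))\int_{S_v^-}|v\cdot\om|\,e^{-R_\infty(\var\om,v)}d\om,\\
\pa_s\bar w(s,c)&=-\bar w(s,c)\iint q_a(r)\Psi_\infty(r,v)f(s,c,v)\,dr\,dv .
\end{align*}
Substitute $J=uw+\cE$ and subtract. We get
\[
\pa_s(u-\bar u)=-k_1(u-\bar u)+\rho_1,\qquad\pa_s(w-\bar w)=-k_2(w-\bar w)+\rho_2,
\]
with $k_1,k_2\ge0$. Since $\si$ is Lipschitz in $x$ (Lemma \ref{wp}) and $f_0(z_r)\bar u(s,z_r)=f(s,c+r,v)$, the remainders satisfy
\begin{align*}
|\rho_1|\le\mu\int_{S_v^-}|v\cdot\om|\Big\{&|w-\bar w|(s,c_\om)+K\var\\
&+(e^{-R_s}-e^{-R_\infty})(\var\om,v)+|\cE(s,z,c_\om)|\Big\}d\om,\\
|\rho_2|\le\iint q_a(r)\Big\{&f_0(z_r)|u-\bar u|(s,z_r)+|f(s,c+r,v)-f(s,c,v)|\\
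&+f(s,c,v)(\Psi_s-\Psi_\infty)(r,v)+f_0(z_r)|\cE(s,z_r,c)|\Big\}dr\,dv .
\end{align*}
As $k_1,k_2\ge0$, we have $|u-\bar u|(t)\le K\var+\int_0^t|\rho_1|\,ds$ and $|w-\bar w|(t)\le\int_0^t|\rho_2|\,ds$. We integrate these inequalities against $f_0\,dz$ and $dc$ respectively, and estimate the four terms in each pair of braces.

The first terms give at most $\mu C_d(\int|v|g\,dv)\int_0^te_2\,ds$ and $\Theta\int_0^te_1\,ds$. The second terms give at most $K\var$ and $K\int|r|q_a(r)\,dr\le K/a$, by Lemma \ref{wp}. The third terms give at most $Kh$, by Lemma \ref{layer}, because $\int f(s,c,v)\,dc\le Kg(v)$ and $\int g|v|^{-3/2}dv<\infty$. The fourth terms give at most $K\bar h\int f_0NW\,dz\le K\bar h$, by Lemma \ref{decor}. Thus
\[
(e_1+e_2)(t)\le K\bar h+K\int_0^t(e_1+e_2)(s)\,ds,
\]
and Gronwall's lemma completes the proof.
\end{proof}

\section{Appendix}

\subsection{Existence, uniqueness and stability for the effective system}

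A mild solution of \eqref{pde} is a pair $(f,\si)$ such that
\begin{equation}\label{mild}
\begin{aligned}
f(t,T^tz)&=f_0(z)\exp\Big(-|v|\alpha(v)\int_0^t\si(s,x(s))\,ds\Big),\\
\si(t,x)&=\mu\exp\Big(-\int_0^t\!\!\int\beta(v)f(s,x,v)\,dv\,ds\Big).
\end{aligned}
\end{equation}

\begin{lemma}\label{wp}
There is a unique non-negative mild solution on $[0,T]$. Uniformly in $\alpha,\beta$ and $t$, it satisfies $\|\nabla_x\si(t)\|_{L^\infty}+\|\nabla_xf(t)\|_{L^1}\le K$. If $(f',\si')$ is the solution with coefficients $\alpha',\beta'$, then
\begin{equation}\label{stab}
\|(f-f')(t)\|_{L^1}+\|(\si-\si')(t)\|_{L^1}\le Kt\int f_0\big(|v||\alpha-\alpha'|+|\beta-\beta'|\big)dz .
\end{equation}
\end{lemma}

\begin{proof}
Inserting the first formula of \eqref{mild} in the second one defines a map $\mathcal M$ on measurable functions $\si$ with values in $[0,\mu]$. Use $|e^{-A}-e^{-A'}|\le|A-A'|$ for $A,A'\ge0$, and $\int(1+|v|)g\,dv<\infty$. This gives
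\begin{gather*}
\sup_x|\mathcal M\si-\mathcal M\tilde\si|(t)\le K\int_0^t\sup_x|\si-\tilde\si|(s)\,ds,\\
\operatorname{Lip}_x(\mathcal M\si)(t)\le K+K\int_0^t\operatorname{Lip}_x\si(s)\,ds .
\end{gather*}
A power of $\mathcal M$ is thus a contraction, and the iterates starting from $\si=\mu$ satisfy $\operatorname{Lip}_x\si(t)\le Ke^{Kt}$. This proves existence, uniqueness and the bound on $\nabla_x\si$. Then $|\nabla_xf|(t,T^tz)\le|\nabla_xf_0|+K|v|f_0$, which is integrable. Finally, \eqref{mild} gives
\begin{align*}
\|(f-f')(t)\|_{L^1}&\le\mu t\int f_0|v||\alpha-\alpha'|\,dz+K\int_0^t\|(\si-\si')(s)\|_{L^1}\,ds,\\
\|(\si-\si')(t)\|_{L^1}&\le\mu t\int f_0|\beta-\beta'|\,dz+K\int_0^t\|(f-f')(s)\|_{L^1}\,ds .
\end{align*}
These norms are bounded, since $\|\mu-\si(t)\|_{L^1}\le\mu\Theta t$, and \eqref{stab} follows from Gronwall's lemma.
\end{proof}

\subsection{Behavior of the effective coefficients}

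\begin{lemma}\label{lcoef}
For all $\la,\ga\ge0$,
\begin{gather*}
0\le C_d-\alpha_{\la,\ga}(v)\le K(1+|v|^{-1})\,\cD,\\
\frac{\cD}{K(1+|v|)}\le\Theta-\beta_{\la,\ga}(v)\le K(1+|v|^{-1})\,\cD .
\end{gather*}
For each $v\ne0$ both coefficients are continuous in $(\la,\ga)\in[0,\infty)^2$, and $\beta_{\la,\ga}(v)\to0$ as $\la+\ga\to\infty$. Moreover, $\alpha_{\la_n,\ga_n}(v)\to C_d$ in case \emph{(b)} of Theorem \ref{T3}, and $\alpha_{\la_n,\ga_n}(v)\to0$ in case \emph{(c)}.
\end{lemma}

\begin{proof}
The integrals of $q$ along lines are bounded. Hence $L(r,v)\le K/|v|$, and $\int_{\Sigma_\la}q\le K\la^{d-1}$ because $\Sigma_\la$ lies in a cylinder of radius $\la$. This gives the upper bounds.

The coefficient $\beta_{\la,\ga}$ is non-increasing in $\la$ and in $\ga$, so it suffices to bound $\Theta-\beta_{\la,0}$ and $\Theta-\beta_{0,\ga}$ from below. The set $\Sigma_\la(v)$ contains the half cylinder $\{r\cdot v\ge0,\ \dist(r,\R v)\le\la\}$, which covers a fraction at least $K^{-1}\min(1,\la/\rho)^{d-1}$ of the sphere of radius $\rho$. Since $q$ is radial,
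\[
\Theta-\beta_{\la,0}\ge K^{-1}\min(1,\la)^{d-1}.
\]
Next, $L(r,v)=L(r,v/|v|)/|v|$ and $1-e^{-A}\ge\frac12\min(1,A)$, so
\[
\Theta-\beta_{0,\ga}(v)\ge\frac{\min(1,\ga)}{2(1+|v|)}\int q(r)\min\big(1,L(r,v/|v|)\big)\,dr .
\]
The last integral does not depend on $v$. It is positive, because $L>0$ wherever $q>0$. This proves the lower bound.

Continuity follows from dominated convergence. So do the limits $\beta_{\la,0}\to0$ as $\la\to\infty$ and $\beta_{0,\ga}\to0$ as $\ga\to\infty$, and $\beta_{\la,\ga}\le\min(\beta_{\la,0},\beta_{0,\ga})$. For $\om\in S_v^-$, the half line $\{\la\om-vs:s\ge0\}$ stays at distance at least $\la$ from the origin and meets every sphere of larger radius. Hence $L(\la_n\om,v)\to0$ in case (b), and $L(\la_n\om,v)\to L(\la_*\om,v)>0$ in case (c). The limits of $\alpha_{\la_n,\ga_n}$ follow.
\end{proof}

\end{document}
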